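\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sd}{sd}

\title{Comparing sheaf and singular cohomology\\ by inverting subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A topological space $X$ and an abelian group $A$ determine both the singular cohomology $H^*(X;A)$ and the cohomology $H^*(X;\underline{A})$ of the constant sheaf. This paper gives a short, elementary proof that the two agree under a purely local hypothesis on $X$.

Definition: A space $X$ is \textit{semi-locally contractible} if, whenever $U\subset X$ is open and $x\in U$, there is an open set $W$ with $x\in W\subset U$ whose inclusion into $U$ is null-homotopic.

For paracompact Hausdorff spaces with this property the comparison is classical, and follows from results in the books of Spanier [1] and Godement [2]. Ramanan [3, Theorem 4.14] stated it for all locally contractible spaces. Sella [4] showed that the argument given there has a gap unless some paracompactness is assumed, and established the following by a different construction.

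Theorem: If $X$ is semi-locally contractible and $A$ is an abelian group, then for every $n\ge 0$ there is an isomorphism $H^n(X;A)\cong H^n(X;\underline{A})$, natural in $X$ and in $A$.

The shortest earlier proof that we know of is due to Petersen [5], who also weakened the local hypothesis. It rests on a local model structure on presheaves of complexes and on the theorem of Dugger and Isaksen [6] that a space is weakly equivalent to the homotopy colimit of any open hypercover. Versions with more general coefficients, proved by $\infty$-categorical methods, appear in [7] and [8].

Our proof writes down a flasque resolution of $\underline{A}$ in one formula. We make barycentric subdivision invertible on singular chains, and then dualize into an injective resolution of the group $A$. Apart from homotopy invariance of singular cohomology, the only geometric input is that subdivision is homotopic to the identity and eventually makes every chain small. No descent theorem is needed, and Petersen's weaker hypothesis is covered as well.

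Both ingredients are old. The direct limit of singular chains under subdivision is Bredon's singular cosheaf, and lemma 1.1 below is due to him; see [9] and [10, V.1.3 and VI.12], and [11], [12] for later uses. Dualizing into an injective resolution to obtain flasque sheaves goes back to Borel and Moore [13]; see also [10, V.2]. What we add is the observation that together they prove the theorem with no paracompactness, a deduction we have not found in the literature. We prove everything we need about both constructions.

We begin with the criterion that the resolution must satisfy and the reason the usual candidate is unsuitable. We then construct the resolution in three steps.

\section*{Flasque resolutions and the trouble with sheafification}

Write $C_\bullet(Y)$ for the integral singular chain complex of a space $Y$, and $C^\bullet(Y;A)$ for $\Hom(C_\bullet(Y),A)$, with differential $\phi\mapsto\phi\partial$. All complexes vanish in negative degrees. We regard $\underline{A}$ as the sheaf of locally constant functions to $A$.

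A sheaf is \textit{flasque} if its restriction maps are surjective. We use the standard fact that, on any space, the cohomology of a sheaf is computed by the global sections of any flasque resolution, compatibly with maps of resolutions [2, II.4]. The next lemma is the usual way of applying this fact; a variant is [4, Lemma 0.1].

Lemma 0.1: Let $X$ be semi-locally contractible. Let $\mathcal{F}^\bullet$ be a complex of flasque sheaves on $X$, and let $\epsilon\colon\underline{A}\to\mathcal{F}^0$ be a map with $d\epsilon=0$. Suppose that for all open $U\subset X$ and all $n$ we have isomorphisms
\[
\theta_U\colon H^n(\mathcal{F}^\bullet(U))\to H^n(U;A)
\]
which commute with restriction and, for $n=0$ and $a\in A$, send $\epsilon(a)$ to the constant cochain $a$. Then $\mathcal{F}^\bullet$ is a flasque resolution of $\underline{A}$, so $\theta_X$ gives $H^n(X;\underline{A})\cong H^n(X;A)$.

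Proof: Fix $x\in X$. Every open neighborhood $U$ of $x$ contains another one, $W$, whose inclusion into $U$ is null-homotopic. The restriction $H^n(U;A)\to H^n(W;A)$ then factors through the cohomology of a point. So it is zero for $n>0$, and its image consists of constants for $n=0$. Distinct constants remain distinct on every neighborhood of $x$. Hence
\begin{equation}\label{local}
\varinjlim_{U\ni x}H^n(U;A)=
\begin{cases}
A \ \text{(the constants)} & \text{if } n=0,\\
0 & \text{if } n>0.
\end{cases}
\end{equation}
Direct limits are exact, so the maps $\theta_U$ identify the left side with $H^n(\mathcal{F}^\bullet_x)$. Therefore $0\to\underline{A}\to\mathcal{F}^0\to\mathcal{F}^1\to\cdots$ is exact on every stalk. \qed

The traditional candidate for $\mathcal{F}^n$ is the sheafification of $C^n(-;A)$. To check the hypotheses of the lemma, one wants every section of this sheaf to come from a single cochain. That is where paracompactness enters, and it fails for a locally contractible space with five points [4, Example 0.3]. Sella replaces sheafification by a finer direct limit of cochain groups, and most of [4] is devoted to showing that this limit has the right cohomology.

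We take a direct limit of chains instead. If every chain is identified with its subdivision, then every chain is already small with respect to every open cover. The dual is therefore a sheaf as it stands. Computing its cohomology is easy, because the limit is taken along a single map which is homotopic to the identity.

\section*{The proof}

Let $\sd\colon C_\bullet(Y)\to C_\bullet(Y)$ be barycentric subdivision. It is a chain map, natural in the space $Y$, and equal to the identity in degree $0$. We use two of its textbook properties [14, proof of Proposition 2.21]:

i) $\sd$ is chain homotopic to the identity.

ii) If $\{U_i\}$ is an open cover of $Y$ and $c\in C_n(Y)$, then $\sd^k c$ lies in the subgroup $\sum_i C_n(U_i)$ for some $k\ge 0$.

\textbf{Step 1}: We invert subdivision. For any space $Y$, define a chain complex
\[
S_\bullet(Y)=\varinjlim\Big(C_\bullet(Y)\xrightarrow{\sd}C_\bullet(Y)\xrightarrow{\sd}C_\bullet(Y)\xrightarrow{\sd}\cdots\Big),
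\]
and let $j\colon C_\bullet(Y)\to S_\bullet(Y)$ be the map from the first term. Both are natural in $Y$, and $j$ identifies $C_0(Y)$ with $S_0(Y)$.

Lemma 1.1: Let $X$ be any space and let $E$ be an abelian group.

a) For each open $U\subset X$, the map $j\colon C_\bullet(U)\to S_\bullet(U)$ is a quasi-isomorphism.

b) The presheaf $U\mapsto\Hom(S_n(U),E)$ on $X$ is a sheaf.

c) If $E$ is an injective abelian group, this sheaf is flasque.

Proof: a) Homology commutes with direct limits, and by i) each map in the system induces the identity on homology.

b) Let $\{U_i\}$ be an open cover of $U$. Consider the sequence
\[
\bigoplus_{i,l}C_n(U_i\cap U_l)\longrightarrow\bigoplus_i C_n(U_i)\longrightarrow\sum_i C_n(U_i)\longrightarrow 0,
\]
where the first map takes a chain in $U_i\cap U_l$ to its copy in summand $i$ minus its copy in summand $l$, and the second map is summation. The second map is onto, and its kernel is generated by differences of two copies of a single simplex. So the sequence is exact.

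By naturality, $\sd$ acts on this sequence. Pass to the direct limit along $\sd$, which preserves exactness and direct sums. The inclusion $\sum_i C_n(U_i)\subset C_n(U)$ remains injective in the limit, and by ii) it becomes surjective. We obtain an exact sequence
\[
\bigoplus_{i,l}S_n(U_i\cap U_l)\longrightarrow\bigoplus_i S_n(U_i)\longrightarrow S_n(U)\longrightarrow 0.
\]
Applying $\Hom(-,E)$ gives exactly the sheaf axiom for the cover $\{U_i\}$.

c) For $V\subset U$, the map $C_n(V)\to C_n(U)$ is injective, and hence so is its direct limit $S_n(V)\to S_n(U)$. As $E$ is injective, every homomorphism $S_n(V)\to E$ extends to $S_n(U)$. \qed

\textbf{Step 2}: We replace $A$ by injective groups, so that lemma 1.1c) applies. Embed $A$ in a divisible group $I$, and let $p\colon I\to J=I/A$ be the quotient map. Both $I$ and $J$ are divisible, hence injective. For a chain complex $K_\bullet$, define a cochain complex $D^\bullet(K)$ by
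\[
D^n(K)=\Hom(K_n,I)\oplus\Hom(K_{n-1},J),\qquad
d(\phi,\psi)=(\phi\partial,\ p\phi-\psi\partial).
\]
Up to signs, this is the usual complex of homomorphisms from $K_\bullet$ to the resolution $I\to J$. There is a natural injective map of complexes $\iota\colon\Hom(K_\bullet,A)\to D^\bullet(K)$, given by $\iota(\phi)=(\phi,0)$. We recall the proof of two standard facts.

Lemma 2.1: a) The functor $D^\bullet$ takes quasi-isomorphisms to quasi-isomorphisms.

b) If every $K_n$ is free, then $\iota$ is a quasi-isomorphism.

Proof: a) The pairs $(0,\psi)$ form a subcomplex of $D^\bullet(K)$. Since $J$ and $I$ are injective, the degree $n$ cohomology of this subcomplex is $\Hom(H_{n-1}(K),J)$, and that of the quotient is $\Hom(H_n(K),I)$, naturally in $K$. Apply the five lemma to the long exact sequences.

b) Since $K_n$ is free, $\Hom(K_n,I)/\Hom(K_n,A)=\Hom(K_n,J)$. So the cokernel of $\iota$ is $\Hom(K_n,J)\oplus\Hom(K_{n-1},J)$ in degree $n$, with differential $d(\chi,\psi)=(\chi\partial,\chi-\psi\partial)$. A cocycle $(\chi,\psi)$ satisfies $\chi=\psi\partial$, and thus equals $d(\psi,0)$. Hence the cokernel is acyclic. \qed

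\textbf{Step 3}: We prove the theorem. Let $X$ be semi-locally contractible, and for $U\subset X$ open put
\[
\mathcal{F}^\bullet(U)=D^\bullet(S_\bullet(U)).
\]
By lemma 1.1b) and c), each $\mathcal{F}^n$ is the direct sum of two flasque sheaves, so it is a flasque sheaf. By lemmas 1.1a) and 2.1, both of the maps
\begin{equation}\label{zigzag}
\mathcal{F}^\bullet(U)\xrightarrow{\ j^*\ }D^\bullet(C_\bullet(U))\xleftarrow{\ \iota\ }C^\bullet(U;A)
\end{equation}
are quasi-isomorphisms, and they are natural in $U$. Let $\theta_U=H^n(\iota)^{-1}\circ H^n(j^*)$.

Since $S_0(U)=C_0(U)$, the group $\mathcal{F}^0(U)$ consists of all functions $U\to I$. Let $\epsilon\colon\underline{A}\to\mathcal{F}^0$ be the inclusion of the locally constant functions $\phi$ with values in $A$. Such a function has $p\phi=0$. It also takes the same value at both ends of any path, so it vanishes on $\partial S_1(U)=\partial C_1(U)$. Thus $d\epsilon=0$. In degree $0$, the map $j^*$ is the identity and $\iota$ is induced by $A\subset I$, so $\theta_U$ sends $\epsilon(a)$ to the constant cochain $a$. Lemma 0.1 now gives
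\[
H^n(X;\underline{A})\cong H^n(\mathcal{F}^\bullet(X))\cong H^n(X;A).
\]

It remains to check naturality. A homomorphism $A\to A'$ extends to a homomorphism $I\to I'$, which induces $J\to J'$. These give a map of flasque resolutions extending $\underline{A}\to\underline{A'}$, compatible with \eqref{zigzag}. So the isomorphism is natural in $A$. Taking $A\to A'$ to be the identity shows that it does not depend on the choice of $I$.

Finally, let $f\colon X\to Y$ be a continuous map of semi-locally contractible spaces. For $V\subset Y$ open, the maps $S_\bullet(f^{-1}V)\to S_\bullet(V)$ dualize to a map $\mathcal{F}^\bullet_Y\to f_*\mathcal{F}^\bullet_X$. This is a map of flasque resolutions over $f$ which extends the pullback of locally constant functions, so on global sections it induces $f^*$ on sheaf cohomology. Since \eqref{zigzag} is natural for all continuous maps, this corresponds under $\theta$ to $f^*$ on singular cohomology. \qed

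Note: semi-local contractibility was used only to obtain \eqref{local}. As $H^n(U;A)\cong H^n(U,x;A)\oplus H^n(\{x\};A)$, condition \eqref{local} says that $\varinjlim_{U\ni x}H^n(U,x;A)=0$ for all $n$. This is the hypothesis of [5, Theorem 1.2], so the same argument proves that result too.

\end{document}
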